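\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,indentfirst}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\done}{\hfill$\square$\par\medskip}
\begin{document}

\title{\bf Soliton webs on arbitrary bounded Boussinesq, KdV and periodic waves of the Kadomtsev-Petviashvili equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} Resonant webs of solitons of the Kadomtsev-Petviashvili II (KP) equation are well understood on the zero background, and they have been constructed on decaying and finite-gap backgrounds. In this paper the background is any smooth bounded wave which is stationary in a moving frame or periodic in one direction of the plane. This includes the bounded Boussinesq and KdV waves, with no smallness, decay or finite-gap assumption. Each such wave is shown to have an ordered continuum of positive Lax eigenfunctions. An $N$-fold Darboux transformation built from $M$ of them is nonsingular at one time if and only if its coefficient matrix is totally nonnegative, and it is then smooth and spatially bounded at all times. For an irreducible matrix, exactly $M-N$ and $N$ added solitons emerge as $y\to+\infty$ and $y\to-\infty$. They are curved in general, but their labels do not depend on the background.

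\section{Introduction}

A solitary wave in shallow water or in a plasma usually moves through other waves, which need not be small or have a simple form. For weakly two-dimensional motion, the standard model of this situation is the Kadomtsev-Petviashvili (KP) equation. Its Darboux transformation (DT) \cite{MS} applies formally to every seed solution. The difficulty is to decide when the result is free of singularities and what it looks like.

For the zero seed both questions are settled. The Wronskian solutions are labelled by real $N\times M$ matrices. Kodama and Williams \cite{KW} proved that such a solution is regular for all times exactly when the matrix represents a point of the totally nonnegative Grassmannian. Biondini, Chakravarty and Kodama \cite{BC,CK} determined the solitons that emerge as $y\to\pm\infty$.

For nonconstant seeds, Cheng, Chen and Lou \cite{CCL} used a nonlocal symmetry related to the DT to put one soliton on a Boussinesq wave or a KdV type wave. Their formulas contain a solution of a reduced Schwarzian equation, which they integrated for cnoidal waves. They did not treat global existence or regularity for a general wave.

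Later constructions allow many solitons but restrict the seed. Elliptic backgrounds were studied in Refs.~\cite{LZ,Kakei,SF} and finite-gap backgrounds in Refs.~\cite{Nak,Kod}. In Refs.~\cite{Kakei,Nak}, total nonnegativity enters as a sufficient condition for regularity. Han, Huang, Li and Zhang \cite{HHLZ} recently gave sufficient conditions and described the dominant regions for the KP and modified KP equations on a cnoidal wave. These works depend on explicit theta function identities. In another direction, solitons have been superimposed on rapidly decaying potentials \cite{BPPP}, and Pompili \cite{Pom} has added the webs with $N=1$ to small solutions by means of a forced Burgers equation.

In this paper the explicit identities are replaced by the maximum principle for the heat operator in the Lax pair. This gives the regularity criterion, in both directions, and the far-field classification on backgrounds that depend on arbitrary functions. The proof of necessity in Ref.~\cite{KW} examines the solution for $t\ll0$. We have no such information on a general background, so our proof works at one fixed time.

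In Sec.~2 we introduce chains of positive eigenfunctions and estimate their Wronskians. In Sec.~3 we prove the regularity criterion for every bounded wave that has a chain. In Sec.~4 chains are constructed for three classes of waves. Sec.~5 describes the resulting interactions, and Sec.~6 discusses the scope of the results.

\section{Ordered positive eigenfunctions of the KP Lax pair}

We write the KP equation $(u_t-6uu_x+u_{xxx})_x+3u_{yy}=0$ as the system
\begin{equation}\label{kp}
w_x=u_y,\qquad u_t-6uu_x+u_{xxx}+3w_y=0 .
\end{equation}
It is equivalent to $[L,T]=0$, where
\begin{equation}\label{lax}
L=\partial_y+\partial_x^2-u,\qquad T=\partial_t+B,\qquad
B=4\partial_x^3-6u\partial_x+3(w-u_x).
\end{equation}
An \emph{eigenfunction} is a solution of $L\psi=T\psi=0$. With $s=-y$, the first equation is the heat equation $\psi_s=\psi_{xx}-u\psi$.

We use the DT in the following standard form \cite{MS}. Let $f_1,\dots,f_N$ be eigenfunctions and let $\tau=\Wr(f_1,\dots,f_N)$ be their Wronskian in $x$. Where $\tau\ne0$, put
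\begin{equation}\label{dt}
\tilde u=u-2(\ln|\tau|)_{xx},\qquad \tilde w=w-2(\ln|\tau|)_{xy},\qquad
Dg=\frac{\Wr(f_1,\dots,f_N,g)}{\tau}.
\end{equation}
Then $\tilde LD=DL$, $\tilde TD=DT$, and $(\tilde u,\tilde w)$ solves \eqref{kp}. The identity $\tilde LD=DL$ requires only $Lf_n=0$.

For linear parabolic equations with smooth bounded coefficients we use the standard existence theory, interior estimates, the Harnack inequality, the strong maximum principle, and the comparison principle for functions of at most exponential growth \cite{Par}.

Let $\cB$ be the algebra of smooth real functions on $\R^3$ whose derivatives of every order $\ge0$ are bounded on $\R^2\times[-t_0,t_0]$ for each $t_0$. A \emph{bounded wave} is a solution of \eqref{kp} with $u,w\in\cB$. Positive constants $c,C$ may depend on $t_0$ and on the fixed data, but never on $x,y$.

An eigenfunction $\psi$ of a bounded wave is \emph{admissible} if $\psi>0$ and $v_\psi=\psi_x/\psi\in\cB$. By \eqref{lax}, it is enough to bound $v_\psi$ and its $x$-derivatives, and then every derivative of $\psi$ is $O(\psi)$. For admissible $\psi,\chi$ we write $\psi\prec\chi$ if
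\begin{equation}\label{order}
\frac\chi\psi(x',y,t)\ge c\,e^{c(x'-x)}\,\frac\chi\psi(x,y,t)\qquad\text{for all }x'\ge x .
\end{equation}
This relation is transitive. Inequality \eqref{order} survives multiplication of $\psi$ and $\chi$ by functions lying between two positive constants. A \emph{chain} is a sequence $\psi_1\prec\dots\prec\psi_M$, and we put $v_j=v_{\psi_j}$. The model is $\psi_j=e^{k_jx-k_j^2y-4k_j^3t}$, $k_1<\dots<k_M$, for $u=w=0$.

A \emph{planar chain} is defined in the same way without the variable $t$. There $u$ is any function on $\R^2$ that is bounded with all its derivatives, and only $L\psi_j=0$ is required. The two lemmas below hold for both kinds of chains.

Condition \eqref{order} controls only the average growth of $\chi/\psi$. Because the heat equation holds for all $s$, it improves to a pointwise bound. The proof uses Kruzhkov's familiar device of doubling the space variable.

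\head{Lemma 1.} If $\psi\prec\chi$, then $v_\chi-v_\psi\ge c$.

\head{Proof.} Fix $t$, put $z=x_2-x_1$ and define
\[
q(x_1,x_2,s)=1-\frac{\chi(x_1,s)\psi(x_2,s)}{\psi(x_1,s)\chi(x_2,s)} .
\]
The numerator and the denominator solve the same heat equation in $(x_1,x_2,s)$. Hence $\mathcal Pq=0$, where
\[
\mathcal P=\partial_s-\partial_{x_1}^2-\partial_{x_2}^2-2v_\psi(x_1,s)\partial_{x_1}-2v_\chi(x_2,s)\partial_{x_2}.
\]
By \eqref{order}, there is $\ell>0$ such that $q\ge\frac12$ on $z=\ell$, and $q$ is bounded on the strip $0\le z\le\ell$. Also $q=0$ on $z=0$. Take $K>\sup|v_\psi|+\sup|v_\chi|$ and set
\[
b(z)=\frac{e^{Kz}-1}{2(e^{K\ell}-1)},\qquad m(z)=2-e^{-2Kz},\qquad \gamma=2K^2e^{-2K\ell}.
\]
Any function $g(z)$ satisfies $|\mathcal Pg+2g''|\le2K|g'|$. Therefore $\mathcal Pb\le0$ and $\mathcal Pm\ge\gamma m$ on the strip.

For $C$ large and independent of $s_0$, the function $q-b+Ce^{-\gamma(s-s_0)}m$ is a supersolution which is nonnegative at $s=s_0$ and on both sides of the strip. It is thus nonnegative for $s\ge s_0$. Letting $s_0\to-\infty$ gives $q\ge b$. Differentiating in $x_2$ at $z=0$ gives $v_\chi-v_\psi\ge b'(0)>0$. \done

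From now on $\delta>0$ denotes a lower bound for all $v_{j+1}-v_j$. For $I\subset[M]=\{1,\dots,M\}$, let $W_I$ be the Wronskian of the $\psi_i$, $i\in I$, in increasing order of the index, with $W_\emptyset=1$. Put
\[
\Psi_I=\prod_{i\in I}\psi_i,\qquad u_I=u-2(\ln W_I)_{xx}.
\]

\head{Lemma 2.} A chain has the following properties.
\begin{itemize}
\item[(i)] For each $m$, the functions $\tilde\psi_j=|v_j-v_m|\psi_j$, $j\ne m$, form a chain for $u_{\{m\}}$.
\item[(ii)] $W_I=R_I\Psi_I$ with $R_I\in\cB$ and $R_I\ge c$.
\item[(iii)] At fixed $t$, the functions $\hat\psi_j(x,y)=(W_{[M]\setminus j}/W_{[M]})(-x,-y)$ form a planar chain, with Wronskians
\begin{equation}\label{dual}
\hat W_{[M]\setminus I}(x,y)=(W_I/W_{[M]})(-x,-y).
\end{equation}
\end{itemize}

\head{Proof.} (i) We have $\tilde\psi_j=\pm(\partial_x-v_m)\psi_j$, so \eqref{dt} applies. By Lemma 1, the factor $|v_j-v_m|$ lies in $\cB$ and is at least $\delta$. Admissibility and \eqref{order} are therefore preserved.

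(ii) For $m=\min I$ we have $W_I=\psi_m\tilde W_{I\setminus m}$. Now use (i) and induction on $|I|$.

(iii) Let $\phi_j=W_{[M]\setminus j}/W_{[M]}$. By \eqref{dt}, $1/\phi_j$ solves the heat equation with potential $u_{[M]\setminus j}$. Taking the reciprocal gives $-\phi_{j,s}=\phi_{j,xx}-u_{[M]}\phi_j$. Thus all $\hat\psi_j$ solve the heat equation with potential $u_{[M]}(-x,-y)$. By (ii), $\ln(\phi_j\psi_j)$ is bounded with all its derivatives, so the $\hat\psi_j$ form a planar chain.

Cramer's rule and repeated differentiation in $x$ give
\[
\sum_j(-1)^{M-j}\psi_j^{(a)}\phi_j^{(b)}=
\begin{cases}0,&a+b<M-1,\\(-1)^b,&a+b=M-1.\end{cases}
\]
Hence the vectors $((-1)^{M-j}\phi_j^{(b)})_j$, $0\le b<p$, arise from the last $p$ columns of the inverse Wronski matrix of the $\psi_j$ by a triangular transformation with diagonal entries $\pm1$. Jacobi's formula for the minors of an inverse matrix gives \eqref{dual} up to sign. Both sides are positive by (ii). \done

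\section{Regularity of the $N$-fold DT of the KP equation}

Let $A=(a_{nj})$ be a real $N\times M$ matrix of rank $N$, with maximal minors $\Delta_I$. Apply \eqref{dt} to $f_n=\sum_ja_{nj}\psi_j$ and call the result $(u_A,w_A)$. The Cauchy-Binet formula gives
\begin{equation}\label{tau}
\tau=\sum_{|I|=N}\Delta_IW_I .
\end{equation}
We call $I$ a \emph{basis} if $\Delta_I\ne0$. We call $A$ \emph{totally nonnegative} if all nonzero $\Delta_I$ have the same sign.

Gaussian elimination from the left and from the right gives bases $I^-$ and $I^+$ such that $I^-\le I\le I^+$ componentwise for every basis $I$. The set $I^+$ contains $M$ unless the last column is zero. The set $I^-$ contains $M$ only if every basis does.

Put $r_j=\psi_j/\psi_{j+1}$. By Lemma 1, $r_j$ decreases from $\infty$ to $0$ as $x$ increases. At a point where all $r_j\le\epsilon\le1$, we have
\begin{equation}\label{dom}
\Psi_I\le\epsilon\Psi_{I^+}\qquad\text{for every basis }I\ne I^+ .
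\end{equation}
So the term $I^+$ dominates \eqref{tau} as $x\to+\infty$, and similarly the term $I^-$ dominates as $x\to-\infty$. Both limits are uniform for bounded $y$.

The main step is to show that a regular DT stays regular when $\psi_M$ is adjoined. No assumption is made on the signs of the minors.

\head{Lemma 3.} Consider a planar chain with $M\ge2$. Suppose that $\tau$ has no zero in $\R^2$ and that the last column of $A$ is nonzero. Then either every basis contains $M$, or $D\psi_M>0$ on $\R^2$.

\head{Proof.} We approximate $\psi_M$ by solutions $g$ with $Dg\ge0$, started in the distant past $s=s_0$.

\emph{Step 1: the Cauchy function of $D$.} At fixed $s$, let $F_\zeta(x)=\sum_j\beta_j(\zeta)\psi_j(x)$ be the combination of $f_1,\dots,f_N$ with $F_\zeta^{(a)}(\zeta)=0$ for $a<N-1$ and $F_\zeta^{(N-1)}(\zeta)=1$. Cramer's rule and the Cauchy-Binet formula give
\[
\tau\beta_j=\sum_{I\ni j}\pm\Delta_IW_{I\setminus j},
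\]
where all signs are $+$ for $j=M$. Recall that $M\in I^+$. By \eqref{dom} and Lemma 2(ii), we can fix $\epsilon>0$ so small that the term $I^+$ dominates both $\tau$ and $\tau\beta_M$ wherever all $r_j\le\epsilon$. At all such points,
\begin{equation}\label{beta}
\beta_M\psi_M\ge c,\qquad |\beta_j|\psi_j\le C .
\end{equation}

\emph{Step 2: initial data.} Given $s_0$, let $z$ be the point where $\max_jr_j(z,s_0)=\epsilon$. Then \eqref{beta} holds at $(\zeta,s_0)$ for all $\zeta\ge z$. Take a smooth $\eta\ge0$ supported in $[z,z+1]$ with integral $1$. At $s=s_0$ define
\[
g_0(x)=\int_{-\infty}^x\frac{\eta(\zeta)}{\beta_M(\zeta)}F_\zeta(x)\,d\zeta .
\]
By variation of constants, $Dg_0=\eta/\beta_M\ge0$. For $j<M$ and $z\le\zeta\le x$, Lemma 1 and \eqref{beta} give
\[
\left|\frac{\beta_j(\zeta)\psi_j(x)}{\beta_M(\zeta)\psi_M(x)}\right|\le Ce^{-\delta(x-\zeta)} .
\]
Choose $\alpha\in(0,\frac12]$ such that $\alpha d_j\le\delta$ everywhere for all $d_j=v_{j+1}-v_j$. Since some $r_j$ equals $\epsilon$ at $z$, we obtain, for all $x$,
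\begin{equation}\label{init}
|g_0/\psi_M-1|\le C\min\{1,e^{-\delta(x-z)}\}\le C'\sum_jr_j^\alpha(x,s_0).
\end{equation}
The constants do not depend on $s_0$.

\emph{Step 3: positivity.} The function $g_0/\psi_M$ is bounded with all its derivatives. Let $h$ be the bounded solution of $h_s=h_{xx}+2v_Mh_x$ with this value at $s_0$. Put $g=h\psi_M$, so that $Lg=0$.

On any strip $s_0\le s\le s_1$, the quotient $|\tau|/\sum_{\Delta_I\ne0}\Psi_I$ has a positive lower bound. This holds for large $|x|$ because one term dominates, and elsewhere by continuity. Therefore $u_A$ and the coefficients of $D$ are bounded on the strip. The function $Dg$ solves the heat equation with potential $u_A$, grows at most exponentially in $x$, and is nonnegative at $s_0$. Hence $Dg\ge0$ for all $s\ge s_0$.

\emph{Step 4: convergence.} From $(\ln\psi_j)_s=v_{j,x}+v_j^2-u$ we compute
\[
(\partial_s-\partial_x^2-2v_M\partial_x)r_j^\alpha
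=\alpha d_j(2v_M-v_j-v_{j+1}-\alpha d_j)\,r_j^\alpha\ge\tfrac12\alpha\delta^2r_j^\alpha ,
\]
because $2v_M-v_j-v_{j+1}\ge d_j$. Comparison with \eqref{init} gives
\[
|h-1|\le C'e^{-\alpha\delta^2(s-s_0)/2}\sum_jr_j^\alpha .
\]
As $s_0\to-\infty$, it follows that $g\to\psi_M$ locally uniformly. By interior estimates the derivatives converge too. Thus $D\psi_M\ge0$ on $\R^2$.

If $D\psi_M$ vanishes at a point, the strong maximum principle makes it vanish on the whole line $s=\mathrm{const}$ through that point. On this line $\psi_M$ is then a combination of the $f_n$. Since $W_{[M]}\ne0$, the vector $(0,\dots,0,1)$ lies in the row space of $A$. So every basis contains $M$. \done

We can now prove the regularity theorem.

\head{Theorem 1.} Let $\psi_1\prec\dots\prec\psi_M$ be a chain of a bounded wave, and let $A$ be a real $N\times M$ matrix of rank $N$. The following are equivalent.
\begin{itemize}
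\item[(a)] $A$ is totally nonnegative.
\item[(b)] $\tau$ has no zero in $\R^3$, and $(u_A,w_A)$ is a bounded wave.
\item[(c)] For at least one value of $t$, $u_A$ has no singularity in the $(x,y)$-plane.
\end{itemize}

\head{Proof.} Assume (a). By Lemma 2(ii), the nonzero terms of \eqref{tau} have one sign, and every derivative of $W_I$ is $O(W_I)$. Hence $\tau\neq0$ and every derivative of $\tau$ is $O(|\tau|)$. This gives (b), and (b) implies (c).

Assume (c) and fix that value of $t$. Since $W_{[M]}\ne0$, a nonzero combination of the $\psi_j$ vanishes in $x$ to order less than $M$ at any point. At a given point $(x_0,y_0)$, row operations make the orders of vanishing of the $f_n$ distinct. So $\tau$ has a finite order of vanishing $p$ there. If $p\ge1$, then $u_A(x,y_0)\sim2p(x-x_0)^{-2}$, contrary to (c).

It remains to prove that, \emph{for every planar chain, $A$ is totally nonnegative whenever $\tau$ has no zero in $\R^2$}. We use induction on $M$. The case $N=M$, and in particular $M=1$, is trivial. Let $N<M$.

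First we show that the bases not containing $M$ have minors of one sign. We may assume that such bases exist. If the last column is zero, delete it and use the induction hypothesis. Otherwise Lemma 3 shows that
\[
\Wr(f_1,\dots,f_N,\psi_M)=\pm\psi_M\sum_{I\not\ni M}\Delta_I\tilde W_I
\]
has no zero. Here $\tilde W_I$ are the Wronskians of the chain in Lemma 2(i) with $m=M$. This chain has length $M-1$, so the induction hypothesis applies.

Next we treat the bases containing $M$. Choose an $(M-N)\times M$ matrix whose rows span the kernel of $A$. Changing the signs of alternate columns and rescaling one row gives a matrix $\hat A$ with $\Delta_{[M]\setminus I}(\hat A)=\Delta_I$ for all $I$. By \eqref{dual}, the $\tau$-function of $\hat A$ for the chain $\hat\psi_j$ is $(\tau/W_{[M]})(-x,-y)$, which has no zero. The preceding paragraph, applied to $\hat A$, shows that the bases of $A$ containing $M$ have minors of one sign.

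Finally, if both kinds of bases occur, then $M\in I^+$ and $M\notin I^-$. The sign of $\tau$ as $x\to\pm\infty$ is that of $\Delta_{I^\pm}$. Since $\tau$ has no zero, the two signs agree. \done

The growth condition \eqref{order} cannot be replaced by positivity of the Wronskians. For $u=w=0$ and $E=e^{x-y-4t}$, the eigenfunctions $\psi_1=2+E$ and $\psi_2=1+2E$ have a positive Wronskian, yet $\psi_1-\frac14\psi_2$ has no zero.

\section{Chains for the reductions and periodic waves of the KP equation}

Theorem 1 becomes useful once chains are known to exist. We construct them in three cases, associated with translations in $t$, $y$ and $x$. They run parallel to the three reductions in Ref.~\cite{CCL}, but the last two require only a discrete period.

The equations \eqref{kp} and $L\psi=T\psi=0$ admit the symmetries
\begin{align*}
(u,w,\psi)&\mapsto(u,\ w-2au,\ e^{ax-a^2y-4a^3t}\psi),\\
(u,w,\psi)&\mapsto(u+b,\ w,\ e^{by}\psi),
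\end{align*}
where the old functions are evaluated at $(x-2ay-12a^2t,\,y+12at,\,t)$ in the first line and at $(x+6bt,y,t)$ in the second. Both preserve bounded waves and chains. They reduce a wave that is stationary in a uniformly moving frame to Case 1. They reduce a wave with a period vector $(P_1,P_2)$, $P_2\ne0$, to Case 2.

\head{Case 1. Boussinesq waves.} If $u_t=w_t=0$, then \eqref{kp} is the Boussinesq equation $3u_{yy}+(u_{xxx}-6uu_x)_x=0$, written as a system.

\head{Theorem 2.} For every bounded wave independent of $t$ there is $k_0>0$ with the following property. For each real $k$ with $|k|>k_0$, there is an admissible eigenfunction $\psi(k)$ with $\partial_t\psi(k)=-4k^3\psi(k)$. Moreover $\psi(k)\prec\psi(k')$ for $k<k'$.

\head{Proof.} For $v=\psi_x/\psi$, the equation $B\psi=4k^3\psi$ reads
\begin{equation}\label{ric}
v_{xx}+3vv_x+v^3-\tfrac32uv+\tfrac34(w-u_x)=k^3 .
\end{equation}
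With $v=k+\xi$ and $\Lambda=\partial_x^2+3k\partial_x+3k^2$, it becomes
\[
\Lambda\xi=\tfrac32u(k+\xi)-\tfrac34(w-u_x)-3\xi\xi_x-3k\xi^2-\xi^3 .
\]
Fix $y$ and use the norm $\|\xi\|=\sup|\xi|+|k|^{-1}\sup|\xi_x|$ on $C_b^1(\R)$. The characteristic roots of $\Lambda$ are $k(-3\pm i\sqrt3)/2$. Hence $\Lambda$ is invertible on bounded functions, and scaling gives $\|\Lambda^{-1}g\|\le Ck^{-2}\sup|g|$. On the ball $\|\xi\|\le1$, the right side and its Lipschitz constant are $O(|k|)$. For large $|k|$, the contraction principle gives a solution with $\|\xi\|\le C/|k|$, uniformly in $y$.

The linearization of \eqref{ric} is
\[
\mathcal M=\partial_x^2+3v\partial_x+3v_x+3v^2-\tfrac32u .
\]
Since $\sup|(\mathcal M-\Lambda)g|\le C\|g\|$, it is also invertible on bounded functions, with inverse of size $O(k^{-2})$. By the implicit function theorem, $v$ is smooth in $x,y,k$. Differentiating \eqref{ric} and inverting $\mathcal M$ bounds all its derivatives in $x$ and $y$. Furthermore $\mathcal M\partial_kv=3k^2$ and $\mathcal M1=3k^2+O(1)$, so $\partial_kv=1+O(k^{-2})$. Together with $v=k+O(1/|k|)$, this gives $\inf(v(k')-v(k))>0$ for $k<k'$, provided $k_0$ is large.

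Put $\chi=\exp\int_0^xv\,dx$ and $\sigma=L\chi/\chi$. Here $[L,B]=[L,T]=0$, so
\[
0=(B-4k^3)(\sigma\chi)=4\chi\,\mathcal M\sigma_x .
\]
The function $\sigma_x=v_y+(v_x+v^2-u)_x$ is bounded with its derivatives, and therefore vanishes. Thus $\sigma=\sigma(y)$, and $\psi(k)=\chi\exp(-\int_0^y\sigma\,dy-4k^3t)$ has the required properties. \done

In the other two cases we first solve the heat equation on large domains. The equation in $t$ is then recovered in the limit, by the following lemma.

\head{Lemma 4.} Let open sets $\Omega_n\ni(0,0)$ increase to $\R^2$. Let $\chi_n>0$ be smooth solutions of $L\chi_n=0$ on $\Omega_n\times\R$, and put $q_n=T\chi_n/\chi_n$. Suppose that $|\partial_x^j\chi_n|\le C_j\chi_n$ for bounded $t$, with $C_j$ independent of $n$. Suppose also that $q_n(x,y,t)-q_n(0,0,t)\to0$ locally uniformly. Then, after multiplication by positive functions of $t$, a subsequence converges locally uniformly to an admissible eigenfunction.

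\head{Proof.} Multiply $\chi_n$ by $\exp(-\int_0^tq_n(0,0,t')\,dt')/\chi_n(0,0,0)$. Then $\chi_n(0,0,0)=1$ and $q_n\to0$ locally uniformly. By \eqref{lax}, the first derivatives of $\ln\chi_n$ are locally bounded, uniformly in $n$. A subsequence therefore converges to some $\psi>0$. The limit satisfies $L\psi=T\psi=0$ in the sense of distributions, and $|\partial_x^j\psi|\le C_j\psi$. The two equations express all other derivatives through $x$-derivatives. So $\psi$ is smooth and admissible. \done

We verify the hypothesis on $q_n$ by iterating the Harnack inequality. This is a standard method for Floquet bundles and Liouville theorems; compare Refs.~\cite{HP,Rossi}.

\head{Case 2. KdV waves and waves periodic in $y$.} A KdV wave has $u_y=0$ and $w=0$, so it has every period in $y$.

\head{Theorem 3.} Let a bounded wave have period $P$ in $y$, and let $\inf_{\R^3}u>-\infty$. For each real $k\ne0$ with $k^2>-\inf u$, there is an admissible eigenfunction $\psi(k)$ such that $e^{k^2y}\psi(k)$ has period $P$ in $y$. Moreover $\psi(k)\prec\psi(k')$ for $k<k'$. For a KdV wave, $e^{k^2y}\psi(k)$ is independent of $y$.

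\head{Proof.} Let $k>0$ and put
\[
a=(k^2+\inf u)^{1/2},\qquad H_k=\partial_s-\partial_x^2+k^2+u,\qquad Z_m=(-\infty,m]\times(\R/P\mathbb Z).
\]
A bounded function $g$ on $Z_m$ with $H_kg\ge0$, and with $g\ge0$ at $x=m$, is nonnegative. To see this, apply the comparison principle to $g+Ce^{-a^2(s-s_0)}$ and let $s_0\to-\infty$. Likewise, the period map of the Dirichlet problem is a contraction. So the problem $H_kg=F$, $g|_{x=m}=0$, has a unique bounded solution, and $|g|\le a^{-2}\sup|F|$.

Let $\mu_n$ be the bounded solution of $H_k\mu_n=0$ on $Z_n$ which equals $1$ at $x=n$. By the bound on the inverse, it depends smoothly on $t$ and $|\partial_t\mu_n|\le C$. Comparison gives $e^{C(x-n)}\le\mu_n\le e^{a(x-n)}$.

Because $s$ is periodic, the Harnack inequality compares any two values of $\mu_n$ in a band $|x-x'|\le\frac12$ with $x'\le n-1$. Interior estimates then give $|\partial_x^j\mu_n|\le C_j\mu_n$ on $Z_{n-1}$. Comparison on $Z_{x'}$ gives
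\begin{equation}\label{decay}
\mu_n(x,s)\le Ce^{-a(x'-x)}\mu_n(x',s),\qquad x\le x'\le n-1 .
\end{equation}

Set $\chi_n=e^{k^2s}\mu_n$, so that $q_n=T\mu_n/\mu_n$. Since $[L,T]=0$, the function $q_n\mu_n$ is a bounded solution of $H_kg=0$ on $Z_{n-1}$. Let $q^+(m)$ and $q^-(m)$ be the maximum and minimum of $q_n$ on the circle $x=m$, and let $\omega(m)$ be their difference. The bounds above give $\omega(n-1)\le C$.

By comparison, $(q^+(m)-q_n)\mu_n$ and $(q_n-q^-(m))\mu_n$ are nonnegative solutions on $Z_m$. Apply the Harnack inequality to both on the circle $x=m-1$ and add the results. This yields
\begin{equation}\label{osc}
\omega(m)+\omega(m-1)\le C\,[\omega(m)-\omega(m-1)] .
\end{equation}
Hence the oscillation of $q_n$ on $Z_m$ decays geometrically in $n-m$. Lemma 4 now gives $\psi(k)=e^{k^2s}\mu$, where $\mu$ is periodic in $s$ and satisfies \eqref{decay} for all $x\le x'$. For a KdV wave, $\mu_n$ is independent of $s$ by uniqueness, and so is $\mu$.

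Let $0<k<k'$, with corresponding functions $\mu$ and $\nu$. For small $\epsilon>0$,
\[
H_{k'}\mu^{1+\epsilon}=\bigl[k'^2-k^2-\epsilon(k^2+u)-\epsilon(1+\epsilon)(\mu_x/\mu)^2\bigr]\mu^{1+\epsilon}\ge0 .
\]
Comparison on $Z_{x'}$, the Harnack inequality and \eqref{decay} give, for $x\le x'$,
\[
\frac{\nu(x,s)}{\nu(x',s)}\le C\left(\frac{\mu(x,s)}{\mu(x',s)}\right)^{1+\epsilon}
\le Ce^{-\epsilon a(x'-x)}\frac{\mu(x,s)}{\mu(x',s)} .
\]
This is \eqref{order}.

For $k<0$, apply the construction with $|k|$ after the symmetry $(x,t,w)\mapsto(-x,-t,-w)$, which reverses $\prec$. For $k<0<k'$, the ordering follows from \eqref{decay} and its mirror image. \done

\head{Case 3. Waves periodic in $x$.} Here there is no restriction on $k$.

\head{Theorem 4.} Let a bounded wave have period $P$ in $x$. For each $k\in\R$, there is an admissible eigenfunction $\psi(k)$ such that $e^{-kx}\psi(k)$ has period $P$ in $x$. Moreover $\psi(k)\prec\psi(k')$ for $k<k'$.

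\head{Proof.} For each $t$, solve the heat equation for $s\ge-n$ with initial value $e^{kx}$, and write the solution as $\chi_n=e^{kx}\mu_n$. Then $\mu_n>0$ is smooth in all variables, and it solves a parabolic equation with bounded coefficients on the circle $\R/P\mathbb Z$. For $s\ge3-n$, the maximum principle and the Harnack inequality give
\[
\max_{x,\ s-2\le s'\le s}\mu_n(x,s')\le C\max_x\mu_n(x,s-2)\le C'\min_x\mu_n(x,s).
\]
Interior estimates yield $|\partial_x^j\chi_n|\le C_j\chi_n$ for these $s$.

Since $[L,T]=0$, the periodic function $q_n$ solves $q_s=q_{xx}+2(\chi_{n,x}/\chi_n)q_x$. Its initial value is $4k^3-6ku+3(w-u_x)$, so $|q_n|\le C$. For $s\ge3-n$ the drift is uniformly bounded. As in \eqref{osc}, the Harnack inequality then reduces the oscillation of $q_n$ by a fixed factor in each unit of $s$. Lemma 4 gives $\psi(k)$.

The ratio $\psi(k')/\psi(k)$ has a bounded logarithmic derivative in $x$, and it gains the factor $e^{(k'-k)P}$ over one period. This gives \eqref{order}. \done

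\section{Interactions between soliton webs and background waves}

In each of Theorems 2--4, any allowed values $k_1<\dots<k_M$ give a chain $\psi_j=\psi(k_j)$, and Theorem 1 applies. We now describe the regular solutions, for an arbitrary chain.

Let all $\Delta_I\ge0$. Put $p_I=\Delta_IW_I/\tau$ and $V_I=(\ln W_I)_x$, so that $p_I\ge0$ and $\sum_Ip_I=1$. Differentiating \eqref{tau} twice gives the exact decomposition
\begin{equation}\label{split}
u_A=\sum_Ip_Iu_I-S,\qquad S=\sum_{I,J}p_Ip_J(V_I-V_J)^2\ge0 .
\end{equation}
Each $u_I$ is a bounded wave. In Theorems 2--4, the translation that preserves the seed multiplies $W_I$ by a constant. Hence $u_I$ is again a Boussinesq, KdV or periodic wave, respectively. The first term in \eqref{split} interpolates between these backgrounds, and $S$ carries the added solitons.

Fix $t$. By Lemma 1, for $i<j$ the set $\Gamma_{ij}=\{\psi_i=\psi_j\}$ is the graph of a smooth function $x=X_{ij}(y)$ with bounded slope
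\begin{equation}\label{slope}
X_{ij}'=v_i+v_j+\partial_x\ln(v_j-v_i).
\end{equation}
Define the \emph{web} as the set of points where at least two bases attain $\max_{\Delta_I\ne0}\Psi_I$. Let $d(x,y)$ be the distance to the web along the line $y=\mathrm{const}$.

As usual, $A$ is \emph{irreducible} if each column is nonzero and lies in the span of the others. Write $\rk Q$ for the rank of the columns indexed by $Q$, and put
\[
Q^+_{ij}=\{m:\ i<m<j\},\qquad Q^-_{ij}=\{m:\ m<i\text{ or }m>j\}.
\]
The rank conditions in the next theorem are those found for the zero seed in Refs.~\cite{BC,CK}.

\head{Theorem 5.} Consider a chain of a bounded wave and a totally nonnegative $A$, at a fixed time.
\begin{itemize}
\item[(i)] At a point off the web where $I$ is the maximizing basis, $|u_A-u_I|+S\le Ce^{-\delta d}$.
\item[(ii)] There is $y_0$ such that, for $\pm y>y_0$, the web consists exactly of the curves $\Gamma_{ij}$ for which $Q=Q^\pm_{ij}$ satisfies
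\begin{equation}\label{rank}
\rk(Q\cup\{i\})=\rk(Q\cup\{j\})=\rk(Q\cup\{i,j\})=\rk Q+1 .
\end{equation}
On these curves $S\ge c$.
\item[(iii)] If $A$ is irreducible, there are $M-N$ such pairs $(i,j)$ for $y>y_0$ and $N$ such pairs for $y<-y_0$.
\end{itemize}

\head{Proof.} (i) The basis $I$ is maximizing on the whole interval $[x-d,x+d]$. Let $J\ne I$ be a basis. Reduce the columns $I$ to the identity matrix and choose a nonzero term in the expansion of $\Delta_J$. This gives a bijection $\pi:J\setminus I\to I\setminus J$ such that each set $(I\setminus\pi(j))\cup\{j\}$ is a basis.

Thus $\psi_j/\psi_{\pi(j)}\le1$ on the interval. The logarithm of this ratio is monotone in $x$, with slope at least $\delta$ in absolute value. So the ratio is at most $e^{-\delta d}$ at the midpoint. Hence $p_J\le C\Psi_J/\Psi_I\le Ce^{-\delta d}$, and (i) follows from \eqref{split}.

(ii) For $m\ne i,j$, the heat equation and \eqref{slope} give
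\[
\frac{d}{dy}\left[\ln\frac{\psi_m}{\psi_i}\bigl(X_{ij}(y),y\bigr)\right]
=-\frac{\Wr(\psi_i,\psi_j,\psi_m)}{(v_j-v_i)\psi_i\psi_j\psi_m}.
\]
By Lemma 2(ii), the right side is at least $c$ for $m\in Q^+_{ij}$ and at most $-c$ for $m\in Q^-_{ij}$. So for $\pm y>y_0$, no three of the $\psi_m$ are equal, and on $\Gamma_{ij}$ the indices with $\psi_m>\psi_i$ form the set $Q^\pm_{ij}$.

The maximizing bases are exactly those produced by the greedy algorithm \cite{Ox}. One lists the columns by decreasing $\psi_m$, breaks ties in any way, and keeps each column that is independent of the earlier ones. The order within a tied pair $\{i,j\}$ affects the result exactly when \eqref{rank} holds. This identifies the web.

On such a curve there are maximizing bases $I=I_0\cup\{i\}$ and $J=I_0\cup\{j\}$, so $p_I,p_J\ge c$. By \eqref{dt} and Lemma 2(ii), $W_I/W_{I_0}\prec W_J/W_{I_0}$ is a chain for $u_{I_0}$. Lemma 1 gives $V_J-V_I\ge c$, and therefore $S\ge c$.

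(iii) Condition \eqref{rank} says that column $j$ is in the span of the columns $Q\cup\{i\}$ but not of the columns $Q$. The same is true with $i$ and $j$ interchanged.

For $Q^+_{ij}$, fix $j$ and decrease $i$. Since column $j$ is nonzero, there is exactly one solution $i$ if $j\notin I^-$, and none otherwise. For $Q^-_{ij}$, fix $i$ and decrease $j$ from $M$. Since column $i$ is in the span of the others, there is exactly one solution $j$ if $i\in I^-$, and none otherwise. \done

We give three illustrations. First, for $A=(1,1)$ and $\theta=\ln(\psi_2/\psi_1)$, formula \eqref{split} becomes
\[
u_A=\tfrac12(u_{\{1\}}+u_{\{2\}})-\tfrac12\theta_x^2-\theta_{xx}\tanh\tfrac\theta2+\tfrac12\theta_x^2\tanh^2\tfrac\theta2 .
\]
Here $\theta_t$ is constant for a Boussinesq wave, and $\theta_y$ is constant for a KdV wave. These are the forms of the one-soliton solutions in Theorems 2 and 3 of Ref.~\cite{CCL}, for translation symmetries. We have shown that they exist globally and without poles for every seed covered by our Theorems 2 and 3.

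Second, take
\[
A=\begin{pmatrix}1&0&-a_3&-a_4\\0&1&a_1&a_2\end{pmatrix},\qquad a_2,a_3>0,\qquad a_1a_4>a_2a_3 .
\]
If $a_1,a_4>0$, the solution is regular, with solitons along $\Gamma_{13}$ and $\Gamma_{24}$ in both directions. If $a_1,a_4<0$, the minors $\Delta_{12},\Delta_{23},\Delta_{34},\Delta_{14}$ of the bases that maximize $\Psi_I$ for large $|y|$ are still positive. By Theorem 1, however, the solution is singular at every time, for every chain.

Third, take any smooth initial value with periods $2\pi$ in $x$ and $2\sqrt3\,\pi$ in $y$, and with zero mean in $x$. By Bourgain's theorem \cite{Bou}, it generates a global solution which is continuous in time with values in every Sobolev space. With $w=\partial_x^{-1}u_y$ this is a bounded wave. By Theorems 1, 4 and 5, it carries the web of every totally nonnegative matrix, for any $k_1<\dots<k_M$ and for all time.

\section{Discussion and Summary}

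The description of regular KP solitons by the totally nonnegative Grassmannian requires only a chain of positive eigenfunctions. The maximum principle then gives the positivity of the Wronskians, the necessity of total nonnegativity and the far-field labels. Chains of every length exist for Boussinesq waves, KdV waves and waves periodic in one direction, under the boundedness assumptions of Theorems 2--4. The one added soliton of Ref.~\cite{CCL} corresponds to $N=1$, $M=2$. The theorems of Refs.~\cite{KW,BC,CK} quoted above correspond to $u=0$.

Theorems 1 and 5 do not use any symmetry of the seed. For instance, they apply to any bounded wave with admissible eigenfunctions $e^{k_jx+l_jy+\omega_jt}\mu_j$, where $k_1<\dots<k_M$ and $c\le\mu_j\le C$.

Several questions are not settled here. (1) Eigenfunctions that change sign, such as those in spectral gaps which produce dark solitons, do not form chains. (2) Unbounded backgrounds, including many Painlev\'e waves, lie outside the class $\cB$. (3) The ranges of $k$ in Theorems 2 and 3 are not claimed to be optimal. (4) We do not know which bounded waves without any symmetry possess chains.

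{\small
\begin{thebibliography}{99}
\bibitem{MS} V. B. Matveev and M. A. Salle, \emph{Darboux Transformations and Solitons}, Springer, 1991.
\bibitem{KW} Y. Kodama and L. Williams, The Deodhar decomposition of the Grassmannian and the regularity of KP solitons, Adv. Math. 244 (2013) 979; arXiv:1204.6446.
\bibitem{BC} G. Biondini and S. Chakravarty, Soliton solutions of the Kadomtsev-Petviashvili II equation, J. Math. Phys. 47 (2006) 033514.
\bibitem{CK} S. Chakravarty and Y. Kodama, Classification of the line-soliton solutions of KPII, J. Phys. A 41 (2008) 275209.
\bibitem{CCL} X.-P. Cheng, C.-L. Chen and S. Y. Lou, Interactions among different types of nonlinear waves described by the Kadomtsev-Petviashvili equation, arXiv:1208.3259.
\bibitem{LZ} X. Li and D.-J. Zhang, Elliptic soliton solutions: $\tau$ functions, vertex operators and bilinear identities, J. Nonlinear Sci. 32 (2022) 70.
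\bibitem{Kakei} S. Kakei, Solutions to the KP hierarchy with an elliptic background, arXiv:2310.11679.
\bibitem{SF} C. Shi and B.-F. Feng, Elliptic analogues of KP and BKP hierarchies and their tau functions, arXiv:2611.26354.
\bibitem{Nak} A. Nakayashiki, Vertex operators of the KP hierarchy and singular algebraic curves, arXiv:2309.08850.
\bibitem{Kod} Y. Kodama, KP solitons and the Riemann theta functions, arXiv:2308.06902.
\bibitem{HHLZ} G. Han, S. Huang, C. Li and Y. Zhang, Grassmannian soliton solutions of the modified KP equation on a periodic background, arXiv:2612.40439.
\bibitem{BPPP} M. Boiti, F. Pempinelli, A. K. Pogrebkov and B. Prinari, Building extended resolvent of heat operator via twisting transformations, arXiv:0901.3857.
\bibitem{Pom} L. Pompili, On the B\"acklund transform and the stability of the line soliton of the KP-II equation on $\R^2$, arXiv:2412.12530.
\bibitem{Par} A. Friedman, \emph{Partial Differential Equations of Parabolic Type}, Prentice-Hall, 1964; G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.
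\bibitem{HP} J. H\'uska and P. Pol\'a\v cik, The principal Floquet bundle and exponential separation for linear parabolic equations, J. Dynam. Differential Equations 16 (2004) 347.
\bibitem{Rossi} L. Rossi, Liouville type results for periodic and almost periodic linear operators, arXiv:0801.2291.
\bibitem{Ox} J. Oxley, \emph{Matroid Theory}, 2nd ed., Oxford University Press, 2011, Sec.~1.8.
\bibitem{Bou} J. Bourgain, On the Cauchy problem for the Kadomtsev-Petviashvili equation, Geom. Funct. Anal. 3 (1993) 315.
\end{thebibliography}}
\end{document}
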